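# A short proof that Borel Whitehead groups are $\aleph_2$-free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that every Borel, and even every Souslin, Whitehead group is $\aleph_2$-free. We give a short proof by pressing down, Baire category and counting homomorphisms. It uses no forcing and no models of set theory.

## §0 Introduction

**0.1 Definition.** All groups are abelian.

1) A group $B$ is *Borel* if its set of elements is $B_*/E$, where $E$ is a Borel equivalence relation on a set $B_*\subseteq 2^\omega$, and the graph of its addition is the image of a Borel set $R\subseteq B_*^3$. We write $\pi:B_*\to B$ for the quotient map, and apply it to tuples coordinatewise.

2) $B$ is *Souslin* if the same holds with $E$ and $R$ only analytic.

3) $B$ is *Whitehead* if $\operatorname{Ext}(B,\mathbb Z)=0$. It is *$\kappa$-free* if all its subgroups of cardinality $<\kappa$ are free.

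Put $\mathfrak c=2^{\aleph_0}$ and $A^*=\operatorname{Hom}(A,\mathbb Z)$. For $s\in\mathbb Z^n$ and $a\in A^n$ put $s\cdot a=\sum_i s_ia_i$.

**0.2 Observation.** If $B$ is Souslin, $m\ge1$, $s\in\mathbb Z^n$ and $t\in B$, then $\{r\in B_*^n: s\cdot\pi(r)-t\in mB\}$ is analytic.

Indeed, $B_*=\{x:xEx\}$ is analytic, and so is the relation $\pi(x)+\pi(y)=\pi(z)$, which is the $E$-saturation of $R$. Once representatives of $0$ and $t$ are fixed, the set in question is defined from these by finitely many conjunctions and existential quantifiers.

Marker asked whether Borel Whitehead groups must be free. Shelah [Sh402, Theorem 2.1] showed in ZFC that they are $\aleph_2$-free, hence free under CH, and extended this to Souslin groups in §3 of that paper. He later showed that a negative answer to Marker's question is consistent [Sh771, §5]. We reprove the ZFC theorem, including the Souslin case (Theorem 2.1 below).

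The only earlier proof we know is that of [Sh402]. It collapses the continuum to $\aleph_1$ and divides into Possibilities I and II of [Sh44]. It then builds a perfect family of mutually generic elementary extensions of a countable model of set theory. These yield continuum many tuples, which are shown to be linearly independent over a countable subgroup, so that an argument from [Sh98] applies.

We keep Shelah's plan of turning stationarily many finite-rank witnesses of non-freeness into continuum many witnesses over one countable subgroup. Two changes shorten it.

- We describe each witness as the *unique* solution of a countable system of congruences. The passage to continuum many witnesses then amounts to taking the closure of a countable set in a complete metric space. There is no division into cases.
- We need the witnesses only to be *distinct*, not independent. This is because a Whitehead group of large rank has a large dual. That fact is due to Chase (see [Ch62], [Ch63], and its use in [EkSh, §2]), and we prove the form we need in 2.3.

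The pressing-down step is modelled on a familiar argument about nonseparable metric spaces; compare Stone [St] and El'kin's perfect set theorem [El]. Mycielski's theorem is applied to related counting problems for Polish modules in [HPS].

Besides Fodor's lemma and the exact sequence of Hom and Ext, we quote only the following classical results. For the first two see [EM].

**0.3 Fact.**

1) Subgroups of Whitehead groups are Whitehead, and countable Whitehead groups are free (Stein). So Whitehead groups are $\aleph_1$-free.

2) (Pontryagin) A torsion-free group is $\aleph_1$-free if all its subgroups of finite rank are free.

3) (Kuratowski–Ulam, Mycielski) If every class of an analytic equivalence relation on a nonempty Polish space is meager, then there are $\mathfrak c$ classes.

In (3), the relation has the Baire property [Ke, 21.6], so it is meager [Ke, 8.41], so there is a Cantor set of pairwise inequivalent points [Ke, 19.1].

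## §1 On the failure of $\aleph_2$-freeness

**1.1 Hypothesis.** $B$ is an $\aleph_1$-free Souslin group. In particular it is torsion-free.

The *pure closure* of $Y\subseteq B$ consists of the elements having a positive multiple in $\langle Y\rangle$. It is a pure subgroup of cardinality at most $|Y|+\aleph_0$.

**1.2 Definition.** Let $n\ge1$ and $I=\mathbb Z^n\setminus\{0\}$.

1) A *congruence* is a triple $(m,s,t)$ with $m\ge1$, $s\in\mathbb Z^n$ and $t\in B$. We call $t$ its *constant*. A tuple $a\in B^n$ *solves* it if $s\cdot a-t\in mB$.

2) A *rigid system* is a family of congruences $\langle(m_z,s_z,t_z):z\in I\rangle$ such that
$$m_z\nmid s_z\cdot z\qquad\text{for every }z\in I.$$

3) A tuple $a\in B^n$ is *tied* to a subgroup $K$ if it solves all the congruences of some rigid system whose constants lie in $K$.

For example, an element of $\bigcap_k(K+p^kB)$, with $p$ prime, is tied to $K$: take $n=1$, $s_z=1$ and $m_z=p^{|z|}$.

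**1.3 Observation.**

1) Let $T$ be a set of $n$-tuples tied to $K$, and let $L$ be the pure closure of $K$ together with their entries. Then restriction $L^*\to K^*$ is injective.

2) A rigid system has at most one solution.

*Proof.* 1) Let $f\in L^*$ vanish on $K$, and let $a\in T$ solve the rigid system $\langle(m_z,s_z,t_z):z\in I\rangle$ with constants in $K$. Suppose that $z=f(a)\in\mathbb Z^n$ is nonzero. By purity, $s_z\cdot a-t_z\in m_zL$. Applying $f$ gives $m_z\mid s_z\cdot z$, a contradiction. So $f$ vanishes on $K$ and on all the entries, and therefore on $L$.

2) The difference of two solutions is tied to $\{0\}$. By (1), the pure closure $L$ of its entries has $L^*=0$. But $L$ is countable, hence free, so $L=0$. $\square_{1.3}$

**1.4 Lemma.** If $B$ is not $\aleph_2$-free, then there are $n\ge1$ and a countable subgroup $K$ such that $\mathfrak c$ many $n$-tuples are tied to $K$.

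*Proof.* **Step 1: stationarily many tied tuples.** Take a non-free subgroup $G$ of cardinality $\aleph_1$. Write it as the union of an increasing continuous chain $\langle G_\alpha:\alpha<\omega_1\rangle$ of countable subgroups, each pure in $G$. The set
$$S=\{\alpha<\omega_1:\alpha\text{ is a limit ordinal and }G/G_\alpha\text{ is not }\aleph_1\text{-free}\}$$
is stationary. Otherwise, restricting the chain to a club would make its first term and all its successive quotients free, and $G$ would be free.

Let $\alpha\in S$. By 0.3(2), $G/G_\alpha$ has a non-free subgroup $A$ of finite rank. Choose one of least rank $n\geq 1$. Then $A^*=0$, since a nonzero $f\in A^*$ would give $A\cong\ker f\oplus\mathbb Z$, with $\ker f$ free by minimality.

Choose $a_\alpha\in G^n$ whose image $\tilde a$ modulo $G_\alpha$ is a maximal independent tuple in $A$. Given $z\in I$, let $g:A\to\mathbb Q$ be the homomorphism with $g(\tilde a)=z$. Since $g\neq0$ and $A^*=0$, there is $y\in A$ with $g(y)\notin\mathbb Z$. Write $my=s\cdot\tilde a$ with $m\ge1$ and $s\in\mathbb Z^n$. Then $s\cdot a_\alpha\in G_\alpha+mB$, while $s\cdot z=mg(y)$ is not divisible by $m$. As $z$ was arbitrary,
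$$a_\alpha\text{ is tied to }G_\alpha,\qquad\text{and}\qquad a_\alpha\in G^n\setminus G_\alpha^n.$$
Shrinking $S$ to a stationary subset, we may assume that $n$ does not depend on $\alpha$.

**Step 2: a space of solved systems.** Give the set $C$ of all congruences in $n$ variables the discrete topology. By 0.2, for each $c\in C$ there is a closed set $F_c\subseteq(2^\omega)^n\times\omega^\omega$ whose projection is $\{r\in B_*^n:\pi(r)\text{ solves }c\}$. Let $X$ be the set of all
$$(r,\bar c,\bar w)\in(2^\omega)^n\times C^I\times(\omega^\omega)^I$$
such that $\bar c$ is a rigid system and $(r,w_z)\in F_{c_z}$ for every $z\in I$. Each coordinate $c_z$ is locally constant, so $X$ is closed in this countable product. Hence $X$ is completely metrizable.

Define $\varphi:X\to B^n$ by $\varphi(r,\bar c,\bar w)=\pi(r)$. This tuple solves $\bar c$. So by 1.3(2), $\varphi(r,\bar c,\bar w)=a$ if and only if $a$ solves every $c_z$. For fixed $a$ this is a closed condition on $\bar c$. Thus

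$(*)_1$ every fiber of $\varphi$ is closed.

For $\alpha\in S$, use Step 1 to choose $x_\alpha\in X$ with $\varphi(x_\alpha)=a_\alpha$ and with all its constants in $G_\alpha$.

**Step 3: pressing down.** Fix a countable base of $(2^\omega)^n\times(\omega^\omega)^I$. A basic open subset of $X$ is given by confining $(r,\bar w)$ to a member of this base and prescribing finitely many $c_z$. So a basic neighborhood of $x_\alpha$ is described by a finite sequence from $G_\alpha$ and an element of a fixed countable set.

Call an open set $U$ *small* if $\{\beta\in S:x_\beta\in U\}$ is nonstationary. Let $N$ be the set of $\alpha\in S$ for which $x_\alpha$ has a small basic neighborhood $U_\alpha$. The finitely many constants describing $U_\alpha$ lie in some $G_\gamma$ with $\gamma<\alpha$. If $N$ were stationary, Fodor's lemma and the countability of $G_\gamma$ would make $U_\alpha$ the same set for stationarily many $\alpha$, contradicting its smallness. So $N$ is nonstationary.

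Let $D=\{x_\alpha:\alpha\in S\setminus N\}$ and $x\in D$. Every neighborhood of $x$ contains $x_\beta$ for stationarily many $\beta\in S\setminus N$. For all large enough $\beta\in S$ we have $\varphi(x)\in G_\beta^n$, whereas $\varphi(x_\beta)\notin G_\beta^n$. Hence

$(*)_2$ every $x\in D$ is the limit of a sequence of points $y\in D$ with $\varphi(y)\ne\varphi(x)$.

Start with one point of $D$, add such a sequence for it, do the same for each new point, and repeat $\omega$ times. This gives a nonempty countable $Q\subseteq D$ which satisfies $(*)_2$ in place of $D$.

**Step 4: taking the closure.** The closure $P$ of $Q$ in $X$ is a nonempty Polish space. Let $K$ be the countable subgroup generated by the constants occurring in points of $Q$. As $C$ is discrete, each congruence occurring in a point of $P$ already occurs in a point of $Q$. So every tuple in $\varphi[P]$ is tied to $K$.

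The fibers of $\varphi{\restriction}P$ are closed by $(*)_1$. They have empty interior in $P$, because a nonempty open subset of $P$ meets $Q$, and $Q$ satisfies $(*)_2$. The equivalence relation $\varphi(x)=\varphi(x')$ on $P$ is analytic, since it says that $r_iEr'_i$ for all $i<n$. By 0.3(3), $|\varphi[P]|=\mathfrak c$. $\square_{1.4}$

## §2 On Whitehead groups

**2.1 Theorem** (Shelah). Every Souslin Whitehead group, and in particular every Borel one, is $\aleph_2$-free.

Since these groups have cardinality at most $\mathfrak c$, we get:

**2.2 Conclusion.** Under CH, all Souslin Whitehead groups are free.

We first prove the form of Chase's theorem that we need. It involves no definability.

**2.3 Fact.** If $L$ is a Whitehead group of rank $\kappa$, then $2^\kappa\le|L^*|^{\aleph_0}$.

*Proof.* Since $\operatorname{Ext}(L,\mathbb Z)=0$, the map $\operatorname{Hom}(L,M)\to\operatorname{Hom}(L,M/Z)$ is onto whenever $Z$ is an infinite cyclic subgroup of a group $M$.

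Let $J=\prod_p\mathbb Z/p\mathbb Z$, the product over all primes, and let $Z$ be the infinite cyclic subgroup generated by $(1,1,\dots)$. For each prime $p$, the subgroup $pJ$ consists of the elements whose $p$-coordinate is zero, so $J=Z+pJ$. Thus $J/Z$ is divisible, and it is nonzero because $J$ is uncountable. By divisibility, every function from a maximal independent subset of $L$ to $J/Z$ extends to a homomorphism on $L$. Applying the first paragraph to $Z\subseteq J$ and to each $p\mathbb Z\subseteq\mathbb Z$, we obtain
$$2^\kappa\le|\operatorname{Hom}(L,J/Z)|\le|\operatorname{Hom}(L,J)|=\prod_p|\operatorname{Hom}(L,\mathbb Z/p\mathbb Z)|\le|L^*|^{\aleph_0}.\qquad\square_{2.3}$$

*Proof of 2.1.* Let $B$ be a Souslin Whitehead group. By 0.3(1) it satisfies Hypothesis 1.1. Suppose it is not $\aleph_2$-free, and take $n$ and $K$ from 1.4. Let $L$ be the pure closure of $K$ together with the entries of all $n$-tuples tied to $K$.

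Then $L$ is torsion-free of cardinality $\mathfrak c$, so it has rank $\mathfrak c$. It is Whitehead by 0.3(1). By 1.3(1), $|L^*|\le|K^*|\le\mathfrak c$. Now 2.3 gives $2^{\mathfrak c}\le\mathfrak c^{\aleph_0}=\mathfrak c$, contradicting Cantor's theorem. $\square_{2.1}$

## §3 Refinements

The proof of the theorem is complete. We add that Lemma 1.4 is a characterization, and that its proof also gives the stationarity criterion of [Sh402, Lemma 1.2(1)].

**3.1 Claim.** Assume Hypothesis 1.1.

1) If uncountably many $n$-tuples are tied to one countable subgroup $K$, then $B$ is not $\aleph_2$-free.

2) If the countable subgroups $H$ with $B/H$ not $\aleph_1$-free form a stationary subset of $[B]^{\le\aleph_0}$, then $B$ is not $\aleph_2$-free.

*Proof.* 1) Form $L$ as in 1.3(1) from $\aleph_1$ of these tuples, so that $|L|=\aleph_1$. If $L$ had a basis, $K$ would lie in the span of countably many basis elements. The coordinate functional of any other basis element would vanish on $K$, contrary to 1.3(1).

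2) The countable pure subgroups form a club, so the pure $H$ in the given set form a stationary set $S$. Repeat the proof of 1.4 with $G=B$, using the groups $H\in S$ both as the indices $\alpha$ and as the groups $G_\alpha$. Only two changes are needed, both in Step 3.

- Replace Fodor's lemma by its version for $[B]^{\le\aleph_0}$ [Je, Ch. 8]: a function assigning to each $H$ in a stationary set a finite sequence from $H$ is constant on a stationary subset.
- Replace "for all large enough $\beta$" by "for all $H$ in a club".

This gives the conclusion of 1.4, and (1) applies. $\square_{3.1}$
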